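\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\uu}{\mathfrak u}
\newcommand{\C}{\mathbb C}
\newcommand{\Oo}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\R}{\mathcal R}
\newcommand{\M}{\mathcal M}
\newcommand{\St}{\mathbb S}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tstar}{\mathbin{\tilde\star}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Deformation Quantization of Wild Character Varieties\\ and Wild Mapping Class Groups}
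\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wild character varieties parametrize the monodromy and Stokes data of meromorphic connections on a curve. Boalch showed that they form a local system of Poisson varieties over any admissible family of curves with irregular types. We lift this local system to a local system of formal deformation quantizations, for every connected complex reductive group, every genus and all irregular types, twisted or untwisted. In particular, every wild mapping class group acts by algebra automorphisms on a quantization of its wild character variety. The construction uses Pulmann's realization of flips of spines by Drinfeld associators. Each condition cutting out the Stokes data survives quantization unchanged for a suitable spine, and the pentagon equation assembles these conditions into a canonical ideal.
\end{abstract}

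\tableofcontents

\section{Introduction}
The monodromy and Stokes data of meromorphic $G$-connections on a compact Riemann surface, with prescribed irregular types at the poles, form an affine Poisson variety, the wild character variety \cite{Boa14,BY}. Boalch proved that these varieties form a local system when the curve and the irregular types are deformed admissibly. Its monodromy is a Poisson action of the \emph{wild mapping class group}, which combines ordinary mapping class groups with cabled braid groups \cite{DRT,BDR}. For a second order pole with regular leading term, he identified this action with the classical limit of the quantum Weyl group \cite{Boa02}. This raises the problem of quantizing the varieties, together with the group actions, for arbitrary irregular types.

We solve this problem in the setting of formal deformation quantization (Theorem \ref{thm:main}). To each wild curve $b$ we attach an algebra $\A_b$ over $\C[[\hbar]]$ which quantizes its wild character variety $\M_b$. To each admissible path $\gamma$ from $b$ to $b'$ we attach an algebra isomorphism lifting the isomonodromy map:
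\begin{equation}
\begin{tikzcd}[column sep=huge]
\A_b \arrow[r,"\A_\gamma"] \arrow[d,"\hbar=0"'] & \A_{b'} \arrow[d,"\hbar=0"]\\
\Oo(\M_b) \arrow[r,"\text{isomonodromy}"'] & \Oo(\M_{b'}).
\end{tikzcd}
\end{equation}
The isomorphism $\A_\gamma$ depends only on the homotopy class of $\gamma$, and it is strictly compatible with composition of paths. The only auxiliary choice is a Drinfeld associator.

The main tool is the recent result of Pulmann \cite{Pul} on the star products of Li-Bland and \v Severa \cite{LBS-DQ}. He attaches a star product to each uni-trivalent spine of a marked surface, implements flips by a twisted associator, and deduces their coherence from the pentagon equation. Independence of the spine was also proved abstractly in \cite{KKMP}. We need the explicit form, because its isomorphisms are differential operators and can be localized.

We view Stokes data as a local system with a sequence of partial flags along the boundary, consecutive flags being in prescribed relative position. After inserting more flags, each closed condition says that two neighbouring flags have the same image in a smaller flag variety. If the legs of these two flags meet at a vertex of the spine, a weight argument shows that the classical ideal of the condition remains an ideal for the star product. No spine has this property for all pairs of neighbours at once, so we use flips to bring the ideals into one algebra. We then prove that the quotient by their sum is flat, and that it does not change when flags are inserted or removed.
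\smallskip

Several parts of this picture have been quantized before. Rank one examples appear in \cite{CMR}. Goncharov and Shen \cite{GS} construct cluster quantizations for all semisimple groups, with a numerical parameter and with actions of mapping class groups and braid groups; see \cite{JLSS,BGJV} for skein-theoretic counterparts. Cluster coordinates are built from complete flags, which at an irregular pole requires the centralizer of the irregular type to be a torus. The star products of \cite{LBS-DQ} allow partial flags, but they depend on a decomposition of the surface and leave the relative position of the flags free. To our knowledge, no equivariant quantization was known for irregular types with non-abelian centralizer, or for the full wild mapping class group of a general irregular type with several levels.

\section{Background}
Throughout, $G$ is a connected complex reductive group, $(\,,\,)$ is a non-degenerate invariant symmetric form on $\g$, and $t\in\g\otimes\g$ is its inverse. Functions and differential operators are algebraic. A \emph{quantization} of a commutative algebra $A_0$ is an associative unital $\C[[\hbar]]$-algebra $A$, isomorphic to $A_0[[\hbar]]$ as a module, with $A/\hbar A=A_0$. Its \emph{classical limit} is the Poisson bracket induced by $\hbar^{-1}[\,,\,]$.

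\subsection{Moduli spaces of flat connections on marked surfaces}
Let $\Sigma$ be a compact connected oriented surface with non-empty boundary, and let $V\subset\partial\Sigma$ be a finite set meeting every boundary circle. The components of $\partial\Sigma\setminus V$ are called \emph{arcs}. The space
\[ M_V=\Hom(\Pi_1(\Sigma,V),G) \]
of local systems framed at $V$ is a power of $G$, with an action of $G^V$. At a point $\rho$ with adjoint local system $\g_\rho$, we have
\[ T_\rho M_V=H^1(\Sigma,V;\g_\rho),\qquad T^*_\rho M_V=H_1(\Sigma,V;\g_\rho). \]

Let $V^\vee$ be the set of midpoints of the arcs. The intersection pairing gives an isomorphism $\delta\colon H_1(\Sigma,V^\vee;\g_\rho)\to T_\rho M_V$, with $\langle c',\delta c\rangle=c\cdot c'$. Up to sign, the value of the cocycle $\delta c$ on an arc is the boundary of $c$ at the midpoint of that arc. If $c$ is a cycle relative to $V$ or to $V^\vee$, we obtain cycles $c^+$ and $c^-$ relative to the other set by sliding its ends forwards or backwards along $\partial\Sigma$. Define a bivector and a two-form on $M_V$ by
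\begin{equation}\label{eq:forms}
\varpi(c,c')=\tfrac12(c^++c^-)\cdot c',\qquad
\omega(\delta c,w)=\tfrac12\langle c^++c^-,w\rangle .
\end{equation}
The first is the quasi-Poisson bivector of \cite{AKSM}, in the form given in \cite{MT,LBS-P}.

The second is the two-form of \cite{AMM,Sev}. To see this, cut $\Sigma$ into a polygon with corners in $V$ and trivialize $\g_\rho$ on it. Their form is the sum, over a triangulation of the polygon, of the terms
\[ \tau(g,k)=\tfrac12(g^{-1}dg,dk\,k^{-1}), \]
where $g,k,gk$ are the holonomies of the sides of a triangle. If cocycles $w,w'$ take values $w_i,w'_i$ on the consecutive sides of the polygon, this sum equals
\[ \pm\sum_i\bigl(w_i,\;w'_1+\dots+w'_{i-1}+\tfrac12w'_i\bigr). \]
For $w=\delta c$, each segment of $c$ crossing the polygon contributes the integral of $w'$ between the midpoints of two sides. These contributions add up to \eqref{eq:forms}.

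The overall signs of $\varpi$ and $\omega$ vary in the literature. They can be absorbed in the sign of $\hbar$, and we will not track them.

\subsection{Spines and star products}
Fix a Drinfeld associator $\Phi$ \cite{Dri}. The construction of \cite{LBS-DQ} starts from a graph onto which $\Sigma$ retracts, with vertices coloured by signs so that every edge joins $+$ to $-$. Each edge carries the commutative algebra $\Oo(G)$, with one $G$-action at each end. At each vertex the actions are \emph{fused} two at a time, using $t$ or $-t$ according to the sign, and at internal vertices one takes invariants. Fusion replaces two actions by the diagonal action, and a product $m$ by $m\circ J$.

We take for $J$ the twisted fusion of \cite[Def.~4.6]{Pul}, and write $\tilde\Phi$ for the twisted associator denoted there by $\Phi^{\sqrt a}$. We use the following properties \cite[Props.~3.6, 4.8]{Pul}.
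\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $J$ and $\tilde\Phi$ are invariant elements of $(U\g)^{\otimes4}[[\hbar]]$ and $(U\g)^{\otimes3}[[\hbar]]$, equal to $1$ modulo $\hbar$. They act as the identity if one of the two, respectively three, actions involved is trivial.
\item\label{F2} $\tilde\Phi$ is an isomorphism between the two bracketings of a triple fusion.
\end{enumerate}

A \emph{spine} is an isotopy class of embedded graphs onto which $\Sigma$ retracts, with univalent vertices at $V$ and trivalent vertices in the interior. A coloured graph with bracketings gives a spine by resolving its vertices into trees and erasing bivalent vertices. A \emph{flip} contracts an edge joining two distinct trivalent vertices and expands it in the other direction. Any two spines are connected by flips.

\begin{theorem}[{\cite{LBS-DQ}, \cite[Thms.~4.12, 4.13]{Pul}}]\label{thm:spines}
Fix the signs of the points of $V$.
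\begin{enumerate}
\item The resulting product $\star_\Gamma$ on $\Oo(M_V)[[\hbar]]$ depends only on the spine $\Gamma$. It is a unital series of $G^V$-invariant bidifferential operators with classical limit $\varpi$. It is associative up to the action of $\Phi(\pm\hbar t_{12},\pm\hbar t_{23})$ at the marked points.
\item There are isomorphisms $\Psi_{\Gamma\to\Gamma'}$ between these products, satisfying
\[ \Psi_{\Gamma'\to\Gamma''}\circ\Psi_{\Gamma\to\Gamma'}=\Psi_{\Gamma\to\Gamma''}. \]
For a flip, $\Psi$ is the action of $\tilde\Phi^{\pm1}$ on any three consecutive half-edges among the four surrounding the flipped edge.
\end{enumerate}
\end{theorem}
In particular, each $\Psi$ is a series of $G^V$-invariant differential operators, equal to the identity modulo $\hbar$. Everything is natural under orientation-preserving diffeomorphisms. Unless we say otherwise, all marked points have the sign $-$.

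\subsection{Wild character varieties}\label{sec:wild}
We follow \cite{Boa14,BY}. A \emph{wild curve} is a compact connected Riemann surface with a non-empty finite set of points and an irregular class at each of them. Let $\Sigma$ be its real oriented blow-up at these points.

Fix a Cartan subalgebra $\mathfrak t$. In a local coordinate $z$, an irregular class is represented by a finite sum
\[ Q=\sum_{k\in\mathbb Q_{>0}}A_kz^{-k},\qquad A_k\in\mathfrak t, \]
such that $Q(e^{2\pi i}z)$ is conjugate to $Q(z)$ under the Weyl group. The class is untwisted if all exponents are integers, and tame if $Q=0$. Let $H$ be the centralizer of the $A_k$. The formal monodromy takes values in its coset
\[ H(\partial)=\{h\in G:\Ad_hQ(e^{2\pi i}z)=Q(z)\}. \]

For a root $\alpha$ with $\alpha(Q)\neq0$, let $c_\alpha z^{-k_\alpha}$ be the leading term of $\alpha(Q)$, and put
\[ \phi_\alpha(\theta)=\operatorname{Re}(c_\alpha e^{-ik_\alpha\theta}),\qquad\theta\in\mathbb R. \]
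The zeros of these functions are the \emph{Stokes directions}, and their minima are the \emph{singular directions}. If $\theta$ is not a Stokes direction, the roots with $\phi_\alpha(\theta)<0$ span the unipotent radical of a parabolic subgroup $P_\theta$ with Levi subgroup $H$.

\begin{definition}
A finite set $V\subset\partial\Sigma$ is \emph{fine} if it has at least four points on each circle, avoids the Stokes and singular directions, and every arc is shorter than $\pi/2k_\alpha$ for all $\alpha$.
\end{definition}
Let $V$ be fine. On each circle, lift its points $v_1,\dots,v_n$ to $\theta_1<\dots<\theta_n<\theta_{n+1}=\theta_1+2\pi$. Write $P_j=P_{\theta_j}$, let $U_j$ be its unipotent radical, and let $e_j$ be the arc from $\theta_j$ to $\theta_{j+1}$. The roots for which $\phi_\alpha$ has a minimum on $e_j$ span a subgroup
\[ \St_j\subset U_j\cap U_{j+1}. \]
Multiplication identifies it with the product of the Stokes groups of the singular directions in $e_j$. The space of Stokes representations is therefore the subvariety $\Hom_\St\subset M_V$ defined on each circle by
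\[ \rho(e_j)=S_j\quad(j<n),\qquad\rho(e_n)=hS_n,\qquad S_j\in\St_j,\quad h\in H(\partial). \]
The product $\mathbf H$ of the groups $H$ over all circles acts on it. The \emph{wild character variety} is $\M=\operatorname{Spec}\Oo(\Hom_\St)^{\mathbf H}$.

\begin{theorem}[\cite{Boa14,BY}]\label{thm:boalch}
$\Hom_\St$ is a smooth affine (twisted) quasi-Hamiltonian $\mathbf H$-space, with moment map given by the inverses of the formal monodromies. Consequently, for each invariant function $f$ and each point, there is a unique tangent vector $w_f$ which fixes the formal monodromies to first order and contracts with the two-form to $df$. The formula $\{f,g\}=w_f(g)$ defines a Poisson structure on $\M$.
\end{theorem}
The two-form in these references is the sum of the terms $\tau$ for the polygon given by the monodromy relation, with one letter for each Stokes factor and formal monodromy. Since $\tau$ vanishes on $\St_j\times\St_j$ and on $H(\partial)\times\St_n$, grouping the letters by arcs does not change the sum. The two-form is thus the restriction of $\omega$; compare \cite{LBS-S}.

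A family of wild curves over a manifold $\mathbb B$ is \emph{admissible} if, locally on $\mathbb B$, the representatives $Q$ vary continuously and the pole order of each $\alpha(Q)$ is constant. A fine set then stays fine for nearby curves, with the same $P_j$, $\St_j$ and $H(\partial)$. This identifies nearby wild character varieties. The result is the \emph{isomonodromy} local system, constructed in the untwisted case in \cite[Thm.~10.2]{Boa14}.

\section{New results on flags}
This section contains the classical geometry needed for the quantization. The first subsection explains why certain ideals will need no quantum corrections.

\subsection{Tangential operators}
We call a polydifferential operator \emph{tangential} to a subvariety if its value vanishes on the subvariety whenever one of its arguments does.

\begin{proposition}\label{prop:tangential}
Let $P_1,\dots,P_k$ be parabolic subgroups contained in a parabolic subgroup $K$. Let $X=\prod_iG/P_i$, and let $C\subset X$ be the locus where all $k$ flags have the same image in $G/K$. Then every $G$-invariant polydifferential operator on $X$ is tangential to $C$.
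\end{proposition}
\begin{proof}
Choose a one-parameter subgroup $\chi$, central in a Levi subgroup of $K$, with negative weights on $\g/\mathfrak k$. It fixes the fibre $X_0=\prod_iK/P_i$ pointwise, and has negative weights on its normal bundle in $X$. Let $x\in X_0$. All weights of $\chi$ on the jets of functions at $x$ are non-negative, and they are positive on the jets vanishing along $X_0$.

For an invariant operator $D$, the functional $(f_1,\dots,f_m)\mapsto D(f_1,\dots,f_m)(x)$ is $\chi$-invariant. It therefore vanishes as soon as one $f_i$ vanishes on $X_0$. Since $C=G\cdot X_0$, the claim follows.
\end{proof}

\subsection{Flag diagrams}
\begin{definition}
A \emph{flag diagram} $\D$ on $\Sigma$ consists of
\begin{itemize}
\item a finite set $V\subset\partial\Sigma$ with at least four points on each circle,
\item a flag variety $\F_v\cong G/P_v$ for each $v\in V$,
\item for each arc $e$ with ends $v,v'$, a $G$-orbit $O_e\subset\F_v\times\F_{v'}$ of pairs of parabolic subgroups having a common Levi subgroup.
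\end{itemize}
Let $Y$ be the variety of local systems on $\Sigma$ with a frame at one auxiliary point and a flag of type $\F_v$ at each $v$. Let $Z\subset Y$ be the locally closed subscheme where, for each arc $e$, the two flags lie in $O_e$ when compared by transport along $e$. We call $\D$ \emph{affine} if $Z$ is affine.
\end{definition}
The variety $Y$ is a product of copies of $G$ and of the $\F_v$, and $[Y/G]=[M_V/\prod_vP_v]$.

An arc $e$ is \emph{elementary} if, for $(P,P')\in O_e$, the subspace $\p+\p'$ is the Lie algebra of a parabolic subgroup $P_e$. By counting dimensions, $O_e$ is then open in $G/P\times_{G/P_e}G/P'$. We write $C_e\subset Y$ for the smooth closed subvariety where the two flags of $e$ have the same image in $G/P_e$. A diagram is elementary if all its arcs are, and in that case $Z$ is open in $\bigcap_eC_e$.

\begin{proposition}\label{prop:transverse}
For an affine elementary diagram, the conormal spaces of the subvarieties $C_e$ are linearly independent at every point of $Z$.
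\end{proposition}
\begin{proof}
We may check this on $M_V$. There the conormal space of $C_e$ consists of the chains $y_e[e]$, where $y_e$ is a flat section of $\g_\rho$ along $e$ lying in $(\p+\p')^\perp=\uu\cap\uu'$. Suppose that $\sum_ey_e[e]=0$ in $H_1(\Sigma,V;\g_\rho)$. By the exact sequence of the triple $(\Sigma,\partial\Sigma,V)$, the $y_e$ are the restrictions of an element of
\[ H_2(\Sigma,\partial\Sigma;\g_\rho)=H^0(\Sigma;\g_\rho). \]

For $z\in Z$, let $\mathfrak n_z$ be the space of global flat sections lying in the nilradical of every flag. We have to show that $\mathfrak n_z=0$. This space is the Lie algebra of a normal unipotent subgroup of the stabilizer $G_z$. The locus where it is non-zero is closed and $G$-stable, so if non-empty it contains a closed orbit. But $Z$ is affine, so the stabilizer of a point of a closed orbit is reductive by Matsushima's criterion. This is a contradiction.
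\end{proof}

\subsection{Subdivisions}
Let $(P,P')\in O_e$ have the common Levi subgroup $H$. A sequence $P=P_0,\dots,P_k=P'$ of parabolic subgroups with Levi subgroup $H$ is \emph{monotone} if, for each root, membership in the nilradical $\uu_i$ changes at most once. Such a sequence lets us divide $e$ into $k$ arcs, labelled by the orbits of the pairs $(P_{i-1},P_i)$. A diagram obtained by doing this on any number of arcs is a \emph{subdivision} of $\D$. A subdivision of a subdivision is again a subdivision.

\begin{proposition}\label{prop:subdivision}
\leavevmode
\begin{enumerate}
\item If $\D'$ subdivides $\D$, forgetting the new flags is an isomorphism $Z'\to Z$.
\item Every diagram $\D$ has an elementary subdivision. Up to sliding the new points within the arcs of $\D$, any two are joined by a chain of elementary subdivisions of $\D$ in which, of any two consecutive terms, one subdivides the other.
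\end{enumerate}
\end{proposition}
\begin{proof}
For the first part, it is enough to insert one flag. Monotonicity gives
\[ \uu_0\cap\uu_2\subset\uu_1\subset\uu_0+\uu_2. \]
The subset $(U_1\cap U_0)(U_1\cap U_2)$ of $U_1$ is open by the second inclusion. It is also closed, being an orbit of a unipotent group, so it is all of $U_1$. Hence $G$ acts transitively on the smooth variety of triples of flags in the prescribed positions. By the first inclusion, the stabilizer is $P_0\cap P_1\cap P_2=P_0\cap P_2$, as required.

For the second part, recall that the parabolic subgroups with Levi subgroup $H$ correspond to the chambers of the restricted root arrangement in the real cocharacter space of the centre of $H$. Two chambers opposite each other across a common face form an elementary pair, and $P_e$ is the parabolic subgroup of that face. Minimal galleries thus give elementary subdivisions. Any elementary subdivision can be turned into one of these by first refining it and then deleting repeated terms.

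Two minimal galleries with the same ends are related by moves which replace one way around a face of codimension two by the other \cite{Del,Sal}. Both sides of such a move subdivide the elementary diagram that crosses the face in a single step.
\end{proof}

\subsection{Stokes data as flags}
A fine set $V$ on a wild curve defines a flag diagram $\D_V$, in which $O_{e_j}$ is the orbit of $(P_j,P_{j+1})$. It does not depend on the lifts $\theta_j$ or on the representative $Q$. Each $\phi_\alpha$ changes sign at most once on an arc, so enlarging $V$ subdivides $\D_V$. A Stokes representation gives a local system with flags, the flag at $v_j$ being $P_j$ in the given frame.

The next proposition is a form of the known equivalence between Stokes factors and Stokes filtrations \cite{LR,Boa21}; see \cite{STWZ} for the description by flags. We include a proof which covers all $G$ and twisted classes, and whose linearization we will use later.

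\begin{proposition}\label{prop:stokes}
For the diagram $\D_V$, the map $G\times\Hom_\St\to Z$ is an $\mathbf H$-torsor. In particular, $\D_V$ is affine and $\Oo(Z)^G=\Oo(\M)$.
\end{proposition}
\begin{proof}
Neither side changes when $V$ is enlarged. Adding a point just after each singular direction, we may assume that
\begin{equation}\label{eq:adapted}
\text{each singular direction is closer to the next point of $V$ than to the previous one.}
\end{equation}
We work on one circle at a time. Given a point of $Z$, choose along each $e_j$ a flat frame in which the two flags are $P_j$ and $P_{j+1}$. This frame is unique up to $H\ltimes(U_j\cap U_{j+1})$. For $j<n$, the transition from $e_j$ to $e_{j+1}$ is an element $x_{j+1}\in P_{j+1}$, and we use the factors $H$ to move it into $U_{j+1}$. The transition from $e_n$ to $e_1$ is $hx_{n+1}$, with $h\in H(\partial)$ and $x_{n+1}\in U_{n+1}$.

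The remaining freedom is one copy of $H$ and the groups $U_j\cap U_{j+1}$. Stokes representations are the systems of frames with $x_{j+1}\in\St_j$ for all $j$. It thus suffices to show that the map
\begin{equation}\label{eq:Theta}
\prod_{j=1}^n(U_j\cap U_{j+1})\times\prod_{j=1}^n\St_j\longrightarrow\prod_{j=1}^nU_{j+1},\qquad x_{j+1}=u_{j+1}S_ju_j^{-1},
\end{equation}
has an inverse depending algebraically on $h$. Here the indices are extended to $\mathbb Z$ by $\theta_{j+n}=\theta_j+2\pi$ and $u_{j+n}=h^{-1}u_jh$, and likewise for $S_j$ and $x_j$.

Let $\g_q$ be the sum of the root spaces with $\alpha(Q)=q$. For a small $r>0$, define the \emph{height}
\[ \eta(j,q)=-\operatorname{Re}q(re^{i\theta_j}). \]
It is additive in $q$, compatible with the periodicity, and positive exactly when $\g_q\subset\uu_j$. For fixed $q$, the indices of positive height form runs of consecutive integers. Each run has exactly one index $p$ with $\g_q\subset\operatorname{Lie}\St_{p-1}$. By \eqref{eq:adapted}, the height strictly increases up to $p$ and strictly decreases after it.

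Call the $\g_q$-component of $\log x_j=\log(u_jS_{j-1}u_{j-1}^{-1})$ the equation $(j,q)$. Match it with the unknown
\[ (\log u_j)_q\ \text{ if } j<p,\qquad(\log S_{p-1})_q\ \text{ if } j=p,\qquad(\log u_{j-1})_q\ \text{ if } j>p. \]
This is a bijection between equations and unknowns. Each component of $\log u_i$ is matched with the lower of the two ends of $e_i$, and each equation contains its own unknown linearly, with coefficient $\pm1$.

The other linear terms of the equation $(j,q)$ are matched with lower equations of the same run. Its Campbell--Hausdorff terms involve only components $q'$ of $u_j$, $S_{j-1}$ and $u_{j-1}$ with $\eta(j,q')<\eta(j,q)$. These are matched with equations of height at most $\eta(j,q')$. The system is therefore triangular with respect to height, and has a unique polynomial solution.

Finally, $Z$ is affine, being the quotient of an affine variety by a free action of a reductive group.
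\end{proof}

\section{Flags and quantizations}
In this section, $\D$ is an affine flag diagram. We first quantize the formal neighbourhood of $Z$, and then construct the ideal of $Z$ one arc at a time.

\subsection{Formal neighbourhoods}
Let $\hat\Oo$ be the ring of functions on the formal completion of $Y$ along $Z$, and let $\R=\hat\Oo^G$. Since $Z$ is affine, $\hat\Oo$ is noetherian and is the inverse limit of the rings of functions on the affine infinitesimal neighbourhoods of $Z$. Their Reynolds operators give a projection $\hat\Oo\to\R$. It preserves $G$-stable ideals and commutes with invariant differential operators. In particular, the restriction $\R\to\Oo(Z)^G$ is surjective.

We can also view $\R$ as the ring of $\prod_vP_v$-invariant functions on the corresponding formal subscheme of $M_V$. Hence the operators $\star_\Gamma$ and $\Psi_{\Gamma\to\Gamma'}$ act on $\R[[\hbar]]$. Since $t\in\p_v\otimes\g+\g\otimes\p_v$, the associator at $v$ acts trivially on triples of such functions. The product $\star_\Gamma$ is therefore associative; this is the coisotropic reduction of \cite{LBS-DQ}.

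\begin{definition}
Let $\R_\hbar(\D)$ be the algebra obtained by identifying all the algebras $(\R[[\hbar]],\star_\Gamma)$ via the isomorphisms $\Psi$.
\end{definition}
This identification is consistent by Theorem \ref{thm:spines}. Each spine gives a presentation of $\R_\hbar(\D)$ as $\R[[\hbar]]$, and all presentations agree modulo $\hbar$.

\begin{proposition}\label{prop:pullback}
A subdivision $\D'$ of $\D$ induces an algebra morphism $p^*\colon\R_\hbar(\D)\to\R_\hbar(\D')$. For any spine $\Gamma'$ of $\D'$, and the spine $\Gamma$ obtained from it by deleting the new legs, $p^*$ is the ordinary pullback of functions. These morphisms are closed under composition.
\end{proposition}
\begin{proof}
It is enough to delete one leg. Pulled back functions do not depend on the holonomy along this leg, so the action at its inner end is trivial on them. By \ref{F1}, their product is computed by the coloured graph without the leg. By Theorem \ref{thm:spines}, this product is $\star_\Gamma$.

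Now flip an edge of $\Gamma'$. If the edge is adjacent to the deleted leg, then $\Gamma$ does not change. We can let $\tilde\Phi$ act on a triple of half-edges containing the leg, and by \ref{F1} it fixes pulled back functions. Any other flip induces a flip of $\Gamma$, given by the same operator. The pullback thus commutes with $\Psi$.
\end{proof}

\subsection{Branches and ideals}
Let $B$ be a set of at least two consecutive marked points which does not exhaust its circle. A spine has a \emph{branch at $B$} if one of its edges cuts off a tree with set of leaves $B$. If $B$ consists of the ends of an arc $e$, we speak of a branch at $e$.

Cutting off the branch leaves a spine of $\Sigma$ in which $B$ is replaced by one marked point $*$. We give $*$ the sign $+$ and use it as the auxiliary point of $Y$. Then
\[ Y=Y_*\times X_B,\qquad X_B=\prod_{v\in B}\F_v, \]
where $Y_*$ parametrizes local systems framed at $*$, with flags at $V\setminus B$.

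By Theorem \ref{thm:spines}, we may compute $\star_\Gamma$ from a coloured graph in which the whole branch is one vertex of sign $+$, and in which its legs are fused first. It follows that $\star_\Gamma$ is the restriction to $G$-invariants of the product
\begin{equation}\label{eq:branch}
\tstar_B=(m_*\otimes m_B)\circ J\qquad\text{on }\hat\Oo[[\hbar]].
\end{equation}
Here $m_*$ and $m_B$ are series of $G$-invariant bidifferential operators on $Y_*$ and $X_B$, and $J$ uses the $G$-actions on these two factors. The product $\tstar_B$ need not be associative. By an ideal for it we mean a submodule stable under left and right multiplication.

Any two spines with a branch at $B$ are connected by flips inside the branch and flips of the remaining spine. These act by invariant differential operators on $X_B$ and on $Y_*$, respectively. By \ref{F2} and Theorem \ref{thm:spines}, they intertwine the products \eqref{eq:branch}.

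\begin{proposition}\label{prop:branch-ideal}
Suppose that all $\F_v$, $v\in B$, map equivariantly to $G/K$. Let $\hat I\subset\hat\Oo$ be the ideal of the locus where these flags have the same image in $G/K$.
\begin{enumerate}
\item The flips just described preserve $\hat I[[\hbar]]$.
\item If a spine has branches at $B$ and at $B'\supseteq B$, then $\hat I[[\hbar]]$ is an ideal for $\tstar_{B'}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The locus is $Y_*\times C$, with $C\subset X_B$ as in Proposition \ref{prop:tangential}. That proposition gives the first part, and shows that $m_B$ is tangential to $C$. The product $\tstar_{B'}$ is obtained from $m_B$ by further fusions with other factors. These differentiate $X_B$ only along the diagonal action of $G$, which is tangent to $C$.
\end{proof}

\begin{definition}
For an elementary arc $e$, let $\hat I_e\subset\hat\Oo$ be the ideal of $C_e$, and let $I_e=\hat I_e^{\,G}$. Define $\I_e\subset\R_\hbar(\D)$ as the submodule presented by $I_e[[\hbar]]$ in any spine with a branch at $e$.
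\end{definition}
By Proposition \ref{prop:branch-ideal}, this is a well-defined two-sided ideal. It satisfies $\I_e\cap\hbar\R_\hbar=\hbar\I_e$.

\begin{proposition}\label{prop:two-arcs}
Let $\D$ be elementary, and let $e\neq e'$ be two arcs. Every element of $I_e\cap I_{e'}$ lifts to $\I_e\cap\I_{e'}$.
\end{proposition}
\begin{proof}
If the arcs have no common end, there is a spine with branches at both, and the claim is clear.

Otherwise, let $B$ be the set of their three ends. Take two spines with a branch at $B$ which differ by the flip inside the branch. One has a branch at $e$ and the other at $e'$. Let $\psi$ be the operator of this flip on $\hat\Oo[[\hbar]]$. By Proposition \ref{prop:branch-ideal}, both
\[ \hat I_e[[\hbar]]\qquad\text{and}\qquad\psi^{-1}\hat I_{e'}[[\hbar]] \]
are ideals for the product $\tstar_B$ of the first spine. For $f\in\hat I_e$ and $g\in\hat I_{e'}$, the element $f\tstar_B\psi^{-1}g$ lies in their intersection and reduces to $fg$ modulo $\hbar$.

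By Proposition \ref{prop:transverse}, we have $\hat I_e\cap\hat I_{e'}=\hat I_e\hat I_{e'}$. Thus every element of $\hat I_e\cap\hat I_{e'}$ lifts. If the element is invariant, the Reynolds operator turns its lift into an invariant one.
\end{proof}

\subsection{Elementary diagrams}
\begin{theorem}\label{thm:flat}
For an affine elementary diagram, the algebra
\[ \A(\D)=\R_\hbar(\D)\Big/\sum_e\I_e \]
is a quantization of $\Oo(Z)^G$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:transverse}, the ideals $\hat I_e$ are locally generated by disjoint parts of one regular sequence. All relations among these generators are Koszul relations, so the sequence
\[ \bigoplus_{e<e'}\hat I_e\cap\hat I_{e'}\longrightarrow\bigoplus_e\hat I_e\longrightarrow\hat\Oo\longrightarrow\Oo(Z)\longrightarrow0 \]
is exact. The Reynolds operator shows that it stays exact on $G$-invariants. In particular, $\A/\hbar\A=\Oo(Z)^G$.

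Put $\I=\sum_e\I_e$. Suppose that $a_e\in\I_e$ and that $\sum_ea_e$ is divisible by $\hbar$. By exactness, the family $(a_e)$ comes modulo $\hbar$ from elements of the ideals $I_e\cap I_{e'}$. Lift these using Proposition \ref{prop:two-arcs}, and subtract the resulting relations from $(a_e)$. The sum is unchanged, and now every $a_e$ lies in $\I_e\cap\hbar\R_\hbar=\hbar\I_e$. Hence
\[ \I\cap\hbar\R_\hbar=\hbar\I, \]
and $\A$ is torsion-free.

It also follows that $\I\cap\hbar^n\R_\hbar=\hbar^n\I$ for all $n$. Since $\I$ is the image of the complete module $\bigoplus_e\I_e$, it is closed in the $\hbar$-adic topology. Thus $\A$ is separated, complete and torsion-free, i.e.\ isomorphic to $\Oo(Z)^G[[\hbar]]$ as a module.
\end{proof}

\begin{proposition}\label{prop:elementary-subdivision}
If $\D'$ subdivides $\D$ and both are elementary, then $p^*$ induces an isomorphism $\A(\D)\to\A(\D')$.
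\end{proposition}
\begin{proof}
Suppose that the arc $e$ is divided into $e_1,\dots,e_k$, and let $B$ be the set of their ends. By monotonicity, all inserted parabolic subgroups lie in $P_e$, and so do the groups $P_{e_i}$.

Let $I_B\subset\R(\D')$ be the ideal of the locus where all flags of $B$ agree in $G/P_e$. By Proposition \ref{prop:branch-ideal}, $I_B[[\hbar]]$ presents the same submodule $\I_B$ in all spines with a branch at $B$. Deleting the new legs from such a spine leaves a branch at $e$. Therefore $p^*\I_e\subset\I_B$.

Let $N_i\subset I_{e_i}\cap I_B$ be the ideal of the locus where the two flags of $e_i$ agree in $G/P_e$. In a spine with branches at both $B$ and $e_i$, the space $N_i[[\hbar]]$ presents a submodule $\mathcal N_i\subset\I_{e_i}\cap\I_B$. We have $\sum_iN_i=I_B$, since this holds before taking invariants. The map $\bigoplus_i\mathcal N_i\to\I_B$ is thus surjective modulo $\hbar$, and hence surjective by completeness. We conclude that
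\[ p^*\I_e\subset\I_B\subset\sum_i\I_{e_i}. \]
So $p^*$ descends to the quotients. It is an isomorphism modulo $\hbar$ by Proposition \ref{prop:subdivision}, and therefore an isomorphism by Theorem \ref{thm:flat}.
\end{proof}

\subsection{Deformation quantization and arbitrary diagrams}
\begin{theorem}\label{thm:diagrams}
Every affine flag diagram $\D$ determines a quotient $\A(\D)$ of $\R_\hbar(\D)$ which is a quantization of $\Oo(Z)^G$. It is natural under orientation-preserving diffeomorphisms and has the following properties.
\begin{enumerate}
\item Subdivisions induce isomorphisms $\A(\D)\to\A(\D')$, closed under composition.
\item Let $e$ be an arc of $\D$ with ends $v,v'$, on a circle with at least five marked points, and suppose that $O_e$ is the diagonal. Then the composite
\[ \A(\D\setminus v')\cong\A(\D)\cong\A(\D\setminus v) \]
is induced by the isotopy sliding $v$ to $v'$ along $e$.
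\end{enumerate}
\end{theorem}
\begin{proof}
Choose an elementary subdivision $\D_1$ of $\D$. The morphism $\R_\hbar(\D)\to\A(\D_1)$ reduces to the restriction $\R\to\Oo(Z)^G$, so it is surjective. Its kernel is unchanged when the new points slide within their arcs. By Propositions \ref{prop:subdivision} and \ref{prop:elementary-subdivision}, the kernel does not depend on $\D_1$ at all. We define $\A(\D)$ as the quotient by this kernel.

For the first property, choose $\D_1$ subdividing $\D'$. Both $\A(\D)$ and $\A(\D')$ are then identified with $\A(\D_1)$, compatibly with $p^*$. Closure under composition follows from Proposition \ref{prop:pullback}.

For the second property, choose $\D_1$ which leaves $e$ undivided, and a spine of $\D_1$ with a branch at $e$. Deleting the leg at $v$ or at $v'$ gives spines related by the isotopy. The two pullbacks of a function agree on $C_e$, so their difference lies in $I_e[[\hbar]]$ and vanishes in $\A(\D_1)$.
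\end{proof}

\section{Wild mapping class groups}
We return to a wild curve $b$. Its fine sets form a directed system, and by Theorem \ref{thm:diagrams} the algebras $\A(\D_V)$ are canonically identified with each other. We denote this algebra by $\A_b$. By Proposition \ref{prop:stokes}, it is a quantization of $\Oo(\M_b)$.

\subsection{The classical limit}
\begin{proposition}\label{prop:limit}
The classical limit of $\A_b$ is the Poisson bracket of Theorem \ref{thm:boalch}.
\end{proposition}
\begin{proof}
Choose $V$ satisfying \eqref{eq:adapted}. Extend $f,g\in\Oo(\M_b)$ to elements of $\R$, and let $c,c'\in H_1(\Sigma,V;\g_\rho)$ be their differentials at a point $\rho\in\Hom_\St$. Since $\A_b$ is a quotient of $\R_\hbar(\D_V)$, its classical limit at $\rho$ is $\varpi(c,c')$. The extensions are $P_j$-invariant, so the boundaries of $c$ and $c'$ at $v_j$ lie in $\p_j^\perp=\uu_j$.

The derivative of \eqref{eq:Theta} at $u=1$ is an isomorphism. We can therefore write the boundary of $c$ at $v_{j+1}$ as
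\[ y_{j+1}+\sigma_j-\Ad_{S_j}y_j,\qquad y_j\in\uu_j\cap\uu_{j+1},\quad\sigma_j\in\operatorname{Lie}\St_j. \]
Put
\[ d=\Bigl(c+\sum y_j[e_j]\Bigr)^-\in H_1(\Sigma,V^\vee;\g_\rho), \]
where the sum runs over the arcs of all circles. The boundary of $d$ at the midpoint of $e_j$ is $\sigma_j$. Hence $\delta d$ is tangent to $\Hom_\St$ and fixes the formal monodromies.

The cycles $d^+$ and $d^-$ differ from $c$ by arcs $e_j$ with coefficients in $\uu_j\cap\uu_{j+1}$. A vector $w$ tangent to $\Hom_\St$ takes a value in $\p_j$ on $e_j$, so it pairs to zero with these arcs. By \eqref{eq:forms},
\[ \omega(\delta d,w)=\langle c,w\rangle=df(w). \]
Thus $\delta d=w_f$, and $\{f,g\}=d\cdot c'$.

Finally, $d$ differs from $c^+$ and from $c^-$ by boundary segments joining consecutive midpoints, where the segment through $v_j$ has coefficient in $\uu_j$. The intersection number of such a segment with $c'$ is the pairing of two elements of $\uu_j$, which is zero. Therefore $d\cdot c'=\frac12(c^++c^-)\cdot c'=\varpi(c,c')$.
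\end{proof}

\subsection{Quantum isomonodromy}
\begin{theorem}\label{thm:main}
Let $G$ be a connected complex reductive group with a non-degenerate invariant symmetric form on $\g$, and let $\Phi$ be a Drinfeld associator. For every wild curve $b$, twisted or untwisted, $\A_b$ is a deformation quantization of the Poisson variety $\M_b$, functorial under isomorphisms of wild curves. Over any admissible family, the algebras $\A_b$ form a local system of $\C[[\hbar]]$-algebras, compatible with pullback of families. Its reduction modulo $\hbar$ is the isomonodromy local system.
\end{theorem}
\begin{proof}
The statements about a single curve follow from Theorem \ref{thm:diagrams} and Propositions \ref{prop:stokes} and \ref{prop:limit}.

Let $b_0\in\mathbb B$. Choose a fine set $V$ for $b_0$, and a trivialization of the family of surfaces near $b_0$. For nearby $b$, the set $V$ is still fine and gives the same flag diagram. We obtain identifications
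\begin{equation}\label{eq:chart}
\A_{b_0}=\A(\D_V)=\A_b .
\end{equation}
We claim that their germ at $b_0$ does not depend on the choices.

Two fine sets can be compared with their union, using the first part of Theorem \ref{thm:diagrams}. Two trivializations differ, for $b$ close to $b_0$, by a small isotopy. It moves each point of $V$ inside an interval free of Stokes and singular directions. Move the points one at a time, each time adding the new position and then deleting the old one. The orbit attached to the arc between the two positions is the diagonal. By the second part of Theorem \ref{thm:diagrams}, the isotopy therefore induces the identity of $\A_b$. This proves the claim.

Applying the claim at every point of an overlap of two charts \eqref{eq:chart} shows that their transition map is locally constant. They thus define a local system, and the construction commutes with pullback. Modulo $\hbar$, the chart \eqref{eq:chart} is the identification of Section \ref{sec:wild}.
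\end{proof}

The wild mapping class group of $b$ is the fundamental group of its stack of admissible deformations. By functoriality, the local system descends to this stack.

\begin{corollary}
The wild mapping class group of $b$ acts on $\A_b$ by $\C[[\hbar]]$-algebra automorphisms, lifting its Poisson action on $\M_b$.
\end{corollary}

\begin{example}
Fix the curve and a Levi subgroup $H$. At one pole let $Q=A/z^k$, where $k$ is a positive integer and $A$ runs over the set $\mathfrak z^{\mathrm{reg}}$ of elements of $\mathfrak t$ with centralizer $H$. We get an action of the relative braid group
\[ \pi_1\bigl(\mathfrak z^{\mathrm{reg}}/(N_G(H)/H)\bigr) \]
on $\A_b$. When $H$ is a maximal torus, this is the braid group of $G$. Irregular types with several levels give actions of the cabled braid groups of \cite{DRT,BDR}.
\end{example}

\subsection{Loose ends}
Theorem \ref{thm:diagrams} uses nothing about irregular types except that $Z$ is affine. It therefore also quantizes the moduli spaces of flags attached to cyclic positive braids, as in \cite{STWZ,GS}, whenever they satisfy this condition.

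Our algebras are formal in $\hbar$, and we have not compared them with the cluster quantizations of \cite{GS} in the cases where both exist. We also do not treat individual symplectic leaves of $\M_b$, which would require central lifts of the class functions of the formal monodromy.

\begin{thebibliography}{KKMP26}
\bibitem[AKM02]{AKSM} A.~Alekseev, Y.~Kosmann-Schwarzbach and E.~Meinrenken, \emph{Quasi-Poisson manifolds}, Canad. J. Math. 54 (2002), 3--29.
\bibitem[AMM98]{AMM} A.~Alekseev, A.~Malkin and E.~Meinrenken, \emph{Lie group valued moment maps}, J. Differential Geom. 48 (1998), 445--495.
\bibitem[BDR22]{BDR} P.~Boalch, J.~Dou\c cot and G.~Rembado, \emph{Twisted local wild mapping class groups: configuration spaces, fission trees and complex braids}, arXiv:2209.12695.
\bibitem[BGJV26]{BGJV} J.~Brown, J.~R.~G\'omez Garc\'ia, D.~Jordan and M.~Vancraeynest, \emph{Weyl defects in skein theory and quantum cluster charts}, arXiv:2609.09308.
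\bibitem[Boa02]{Boa02} P.~Boalch, \emph{$G$-bundles, isomonodromy, and quantum Weyl groups}, Int. Math. Res. Not. 2002, no.~22, 1129--1166.
\bibitem[Boa14]{Boa14} P.~Boalch, \emph{Geometry and braiding of Stokes data; fission and wild character varieties}, Ann. of Math. 179 (2014), 301--365.
\bibitem[Boa21]{Boa21} P.~Boalch, \emph{Topology of the Stokes phenomenon}, Proc. Sympos. Pure Math. 103.1, Amer. Math. Soc., 2021.
\bibitem[BY15]{BY} P.~Boalch and D.~Yamakawa, \emph{Twisted wild character varieties}, arXiv:1512.08091.
\bibitem[CMR17]{CMR} L.~Chekhov, M.~Mazzocco and V.~Rubtsov, \emph{Painlev\'e monodromy manifolds, decorated character varieties, and cluster algebras}, Int. Math. Res. Not. 2017, no.~24.
\bibitem[Del72]{Del} P.~Deligne, \emph{Les immeubles des groupes de tresses g\'en\'eralis\'es}, Invent. Math. 17 (1972), 273--302.
\bibitem[Dri90]{Dri} V.~Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$}, Algebra i Analiz 2 (1990), no.~4, 149--181.
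\bibitem[DRT22]{DRT} J.~Dou\c cot, G.~Rembado and M.~Tamiozzo, \emph{Local wild mapping class groups and cabled braids}, arXiv:2204.08188.
\bibitem[GS19]{GS} A.~Goncharov and L.~Shen, \emph{Quantum geometry of moduli spaces of local systems and representation theory}, arXiv:1904.10491.
\bibitem[JLSS21]{JLSS} D.~Jordan, I.~Le, G.~Schrader and A.~Shapiro, \emph{Quantum decorated character stacks}, arXiv:2102.12283.
\bibitem[KKMP26]{KKMP} E.~Karlsson, C.~Keller, L.~M\"uller and J.~Pulmann, \emph{Deformation quantization via categorical factorization homology}, Adv. Math. 484 (2026), 110708.
\bibitem[Lod94]{LR} M.~Loday-Richaud, \emph{Stokes phenomenon, multisummability and differential Galois groups}, Ann. Inst. Fourier 44 (1994), 849--906.
\bibitem[L\v S15a]{LBS-DQ} D.~Li-Bland and P.~\v Severa, \emph{On deformation quantization of Poisson--Lie groups and moduli spaces of flat connections}, Int. Math. Res. Not. 2015, no.~15, 6734--6751.
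\bibitem[L\v S15b]{LBS-P} D.~Li-Bland and P.~\v Severa, \emph{Moduli spaces for quilted surfaces and Poisson structures}, Doc. Math. 20 (2015), 1071--1135.
\bibitem[L\v S15c]{LBS-S} D.~Li-Bland and P.~\v Severa, \emph{Symplectic and Poisson geometry of the moduli spaces of flat connections over quilted surfaces}, in: Mathematical Aspects of Quantum Field Theories, Springer, 2015, 343--411.
\bibitem[MT14]{MT} G.~Massuyeau and V.~Turaev, \emph{Quasi-Poisson structures on representation spaces of surfaces}, Int. Math. Res. Not. 2014, no.~1, 1--64.
\bibitem[Pul26]{Pul} J.~Pulmann, \emph{Pentagon equation in deformation quantization of character varieties}, arXiv:2610.35446.
\bibitem[Sal87]{Sal} M.~Salvetti, \emph{Topology of the complement of real hyperplanes in $\mathbb C^N$}, Invent. Math. 88 (1987), 603--618.
\bibitem[\v Sev12]{Sev} P.~\v Severa, \emph{Moduli spaces of flat connections and Morita equivalence of quantum tori}, Doc. Math. 17 (2012), 607--625.
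\bibitem[STWZ19]{STWZ} V.~Shende, D.~Treumann, H.~Williams and E.~Zaslow, \emph{Cluster varieties from Legendrian knots}, Duke Math. J. 168 (2019), 2801--2871.
\end{thebibliography}

\end{document}
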